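\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Vortex nucleation past an obstacle]{A Short Proof of Vortex Nucleation
for Superfluids Passing an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gross--Pitaevskii equation
\[
\ep^2\Delta u+u(1-|u|^2)=0\ \text{ in }\R^d\setminus\overline\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega,
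\]
for small $\ep$. Lin and Wei constructed a vortex free solution near a subsonic
irrotational flow and, for $d=2$ and small speed, further solutions which
contain a nondegenerate traveling wave attached to the obstacle. We give a short
proof of both results, and the speed need not be small. We treat the phase as an
extra unknown, so that the energy becomes a polynomial of degree four on an
unweighted Sobolev space. The position of the wave is then found from the
leading term of this energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about steady flows of a superfluid around an obstacle, and about
the vortices that can sit next to the obstacle while the flow is still subsonic.
The model is
\begin{equation}\label{GP}
\ep^2\Delta u+u(1-|u|^2)=0\ \text{ in }D:=\R^d\setminus\overline\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega$ is a smooth bounded domain with connected exterior, $d=2$ or $3$,
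and $\nu$ is the unit normal pointing into the fluid. Vortex nucleation in such
flows was studied numerically in \cite{FPR,HB}. Lin and Wei \cite{LW} constructed
two kinds of solutions of \eqref{GP} by perturbation. Our purpose is to give a
simpler proof of their theorems.

If we substitute $u=\rho e^{i\Phi/\ep}$ and drop the term $\ep^2\Delta\rho$, we
get $\rho^2=1-|\nabla\Phi|^2$ and the equation of irrotational flow
\begin{equation}\label{flow}
\dv\big((1-|\nabla\Phi|^2)\nabla\Phi\big)=0\ \text{ in }D,\quad
\partial_\nu\Phi=0\ \text{ on }\partial\Omega,\quad
\nabla\Phi\to\delta e_d\ \text{ at infinity}.
\end{equation}
By the classical theory \cite{Bers,FG,DO} there is a critical speed $\delta_*>0$
such that, for $|\delta|<\delta_*$, problem \eqref{flow} has a smooth solution
which is subsonic:
\begin{equation}\label{sub}
\sup_D|\nabla\Phi|^2<\tfrac13 .
\end{equation}
We fix such a flow and put $\rho=(1-|\nabla\Phi|^2)^{1/2}$. The first result
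gives the vortex free solution.

\begin{theorem}\label{t1}
Let $d=2$ or $3$. For all small $\ep$, problem \eqref{GP} has a smooth solution
$u_\ep=\rho_\ep e^{i\Phi_\ep/\ep}$ with $\rho_\ep>0$, such that
$\rho_\ep\to\rho$ and $\nabla\Phi_\ep\to\nabla\Phi$ uniformly in $D$ as
$\ep\to0$.
\end{theorem}

Now let $d=2$. Near a boundary point where the flow has speed $q_0$, a blow-up of
$u/u_\ep$ leads to the equation
\begin{equation}\label{TW}
\Delta U+ic\,\partial_2U+U(1-|U|^2)=0\ \text{ in }\R^2,\qquad
c=c(q_0):=\frac{2q_0}{\sqrt{1-q_0^2}} .
\end{equation}
Note that $0<q_0^2<1/3$ corresponds to $0<c<\sqrt2$. By a \emph{traveling wave}
we mean a nonconstant solution of \eqref{TW} which is even in $y_1$ and has
finite energy, that is, $\nabla U$ and $1-|U|^2$ are in $L^2$. Gravejat
\cite{G1,G2} proved that every finite energy solution with $0<c<\sqrt2$
satisfies, after multiplication by a constant of modulus one,
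\begin{equation}\label{decay}
|U-1|\le\frac{C}{1+|y|},\qquad
|\nabla U|+\big|1-|U|^2\big|\le\frac{C}{(1+|y|)^2}.
\end{equation}
We always use this normalization. On the existence of finite energy solutions
see \cite{BS,CP1} for small speeds, \cite{BR} for almost every subsonic speed,
and \cite{GLQW} for every subsonic speed.

Write $\ip{p}{p'}=\re(\bar pp')$ and $\R^2_+=\{y_1>0\}$. We call $U$
\emph{nondegenerate} if every bounded solution of
\begin{equation}\label{lin}
\Delta\phi+ic\,\partial_2\phi+(1-|U|^2)\phi-2\ip U\phi U=0\ \text{ in }\R^2_+,
\qquad\partial_1\phi=0\ \text{ on }\partial\R^2_+,
\end{equation}
for which
\begin{equation}\label{fin}
\int_{\R^2_+}|\nabla\phi|^2+\big|1-|U|^2\big||\phi|^2+\ip U\phi^2<\infty,
\end{equation}
is a real linear combination of $iU$ and $\partial_2U$. The Key Assumption of
\cite{LW} asks this of all bounded solutions of \eqref{lin}, so it implies our
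condition.

An \emph{extremal set of speed} $q_0$ is a connected component $\Sigma$ of
$\{x\in\partial\Omega:|\nabla\Phi(x)|=q_0\}$ which has a neighborhood in
$\partial\Omega$ where $|\nabla\Phi|\le q_0$, or one where $|\nabla\Phi|\ge q_0$.
The basic example is a point of strict local maximum or minimum. The main result
is the following.

\begin{theorem}\label{t2}
Let $d=2$.

\noindent{\rm(i)} Let $\Sigma$ be an extremal set of speed $q_0>0$, and let $U$
be a nondegenerate traveling wave of speed $c(q_0)$. For all small $\ep$, problem
\eqref{GP} has a smooth solution
\begin{equation}\label{form}
u(x)=u_\ep(x)\Big[U\Big(\sqrt{1-q_0^2}\;\mathcal R_\ep\frac{x-x_\ep}{\ep}\Big)
+o(1)\Big],
\end{equation}
where $o(1)\to0$ uniformly in $D$, $x_\ep\in\partial\Omega$ and
$\dist(x_\ep,\Sigma)\to0$. Here $\mathcal R_\ep$ is the orthogonal map which
sends $\nu(x_\ep)$ to $e_1$ and the direction of $\nabla\Phi(x_\ep)$ to $e_2$.

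\noindent{\rm(ii)} Let $\delta\ne0$ and let $\tau$ be a unit tangent field on
$\partial\Omega$. The numbers $q_\pm=\max_{\partial\Omega}(\pm\partial_\tau\Phi)$
are positive. If there are nondegenerate traveling waves of speeds $c(q_+)$ and
$c(q_-)$, then for small $\ep$ problem \eqref{GP} has at least two solutions of
the form \eqref{form}, with different moduli. They concentrate at the maximum and
at the minimum of $\partial_\tau\Phi$. One of these is the maximum of
$|\nabla\Phi|^2$ on $\partial\Omega$.
\end{theorem}

This is the main theorem of \cite{LW} without its restriction $|c|<c_0$. Three
points in the statement deserve comment. First, \eqref{form} is the formula
$u=(1+o(1))u_\ep U$ of \cite{LW}, with the error taken additively near the zeros
of $U$, as it is in their construction. Second, if $\Sigma=\{x_0\}$ then
$x_\ep\to x_0$. If the extremum is attained on a whole arc, we claim convergence
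to a point of the arc only along subsequences. Third, the statement in \cite{LW}
also lists the global minimum of $|\nabla\Phi|^2$ on $\partial\Omega$. That
minimum is always zero, since $\partial_\tau\Phi$ has mean zero. It corresponds
to $c=0$, which their hypothesis $c>0$ excludes, and for which the only finite
energy profiles are constants \cite{BS}, giving back $u_\ep$. The second vortex
solution lies at the minimum of the \emph{signed} velocity, as in (ii). Positive
local minima of $|\nabla\Phi|^2$ are covered by (i).

For small speeds, nondegeneracy is known from the work of Chiron and Pacherie
\cite{CP1,CP2}. We use their results only for the following consequence.

\begin{corollary}\label{cor}
There is $c_0>0$ such that, if $\delta\neq0$ and $c(q_\pm)<c_0$, then the two
solutions of Theorem~\ref{t2}{\rm(ii)} exist for all small $\ep$, and each
vanishes at a point within distance $O(\ep)$ of its $x_\ep$.
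\end{corollary}

Let us describe the proof. As in \cite{LW} we divide by the background flow; the
resulting splitting of the energy is that of Lassoued and Mironescu \cite{LM}.
The usual difficulty is that the modulus and the phase of the quotient $v$ behave
differently at infinity. We write $v=e^{i\theta}w$ and regard $w-1\in H^1$ and
$\nabla\theta\in H^1$ as independent unknowns. The energy is then a polynomial on
a Hilbert space. We remove the redundancy and fix the translation by adding two
squares to it. Away from the wave the new Hessian is coercive as soon as the flow
is subsonic. Finally, we locate the wave by minimizing or maximizing the reduced
energy, of which only the limit as $\ep\to0$ is needed. In this way the weighted
H\"older norms and the outer estimates of \cite{LW} disappear. So do the refined
expansion of $u_\ep$ at the boundary, the projections of the error at order
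$\ep$, and the multiplier for the phase. We use one wave $U$, not a branch.

The ingredients have their own history. The description of finite energy maps by
a slowly varying phase and an $H^1$ remainder is due to G\'erard \cite{Ge}, and
related coordinates are used in dimension three in \cite{JLZ}. The gauge fixing
term is the one used for magnetic vortices, see \cite{GS}. Variational reduction
is classical \cite{ABC,DKM}, and Lemma~\ref{phase} is Widman's hole filling
argument \cite{Wi}. Apart from standard elliptic theory, the proofs of the two
theorems use only \eqref{flow}, \eqref{sub} and \eqref{decay}.

Throughout, $C$ denotes constants independent of $\ep$, $\|\cdot\|_p$ is the
$L^p$ norm, and complex function spaces are regarded as real spaces.

\section{Proof of Theorem \ref{t1}}

We work in the variable $y=x/\ep\in D_\ep:=D/\ep$, in which \eqref{GP} holds with
$\ep=1$. The boundaries of the $D_\ep$ are uniformly smooth. Hence Sobolev
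inequalities and local elliptic estimates hold in $D_\ep$ with constants
independent of $\ep$. Sections \ref{s21} and \ref{s22} serve for both theorems.

\subsection{The functional}\label{s21}

Let $u_0$ be a smooth function on $\overline{D_\ep}$ with $\partial_\nu u_0=0$,
and put
\[
a=|u_0|^2,\qquad J=\im(\bar u_0\nabla u_0),\qquad
f+ig=\bar u_0\big(\Delta u_0+(1-a)u_0\big).
\]
Then $\dv J=g$ and $J\cdot\nu=0$. We assume that $f\in L^2$, that $g$ has compact
support and mean zero, and that for some $\kappa>0$ independent of $\ep$
\begin{equation}\label{back}
\|u_0\|_{C^2}\le1/\kappa,\qquad a\ge\kappa,\qquad 2|J|^2\le(1-\kappa)a^3 .
\end{equation}
For $a=\rho^2$ and $J=\rho^2\nabla\Phi$, the last condition is \eqref{sub}. The
function $u=u_0v$ solves \eqref{GP} if and only if
\begin{equation}\label{veq}
\dv(a\nabla v)+2iJ\cdot\nabla v+a^2(1-|v|^2)v+(f+ig)v=0,\qquad\partial_\nu v=0 .
\end{equation}

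For $\cD=D_\ep$ or $\cD=\R^2_+$, let $Z=Z(\cD)$ be the Hilbert space of pairs
\[
z=(\xi,A)\in H^1(\cD;\C\times\R^d)\quad\text{such that}\quad
A=\nabla\theta\text{ for some real }\theta,\quad A\cdot\nu=0\text{ on }\partial\cD .
\]
The $H^2$ estimate for the Neumann problem gives
$\|\nabla A\|_2\le C(\|A\|_2+\|\dv A\|_2)$. So we may use the equivalent norm
\[
\|z\|^2=\|\xi\|_{H^1}^2+\|A\|_2^2+\|\dv A\|_2^2 .
\]
For $(w,A)\in(1,0)+Z(D_\ep)$ define
\begin{equation}\label{F}
\begin{split}
F(w,A)=\int_{D_\ep}&\frac a2|\nabla w+iAw|^2+\frac{a^2}4(1-|w|^2)^2
+J\cdot\Big(\im\big((\bar w-1)\nabla w\big)+(|w|^2-1)A\Big)\\
&-\frac f2(|w|^2-1)-g\,(\theta+\im w).
\end{split}
\end{equation}
This does not depend on the additive constant in $\theta$. Since
$H^1\subset L^4$, $F$ is a continuous polynomial of degree four.

In terms of $v=e^{i\theta}w$, the integrand in \eqref{F} is
\[
\frac a2|\nabla v|^2+\frac{a^2}4(1-|v|^2)^2+J\cdot\im(\bar v\nabla v)
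-\frac f2(|v|^2-1)-\dv\big((\theta+\im w)J\big).
\]
This has two consequences. First, varying $w$ with compact support in
$\overline{D_\ep}$, we see that \emph{if $F'(w,A)=0$, then $v$ is a weak solution
of \eqref{veq}}. Second, let $N=\{\chi\in H^2(D_\ep;\R):\partial_\nu\chi=0\}$.
Then
\begin{equation}\label{gauge}
F'(w,A)[(-i\chi w,\nabla\chi)]=0\qquad\text{for all }(w,A)\text{ and all }\chi\in N .
\end{equation}
Indeed, this variation does not change $v$. It changes $\theta+\im w$ by
$\chi(1-\re w)\in W^{1,1}$, which contributes nothing because $J\cdot\nu=0$.

We shall perturb a point $(W,0)$, where $W-1\in H^1$ and, uniformly in $\ep$,
\begin{equation}\label{Wcond}
\|W\|_{W^{1,\infty}}\le C,\qquad
\|\chi\|_{H^1}^2\le C\int|\nabla\chi|^2+|W|^2\chi^2\quad\text{for all real }\chi\in H^1 .
\end{equation}
In this section $W=1$. Expanding \eqref{F}, we find
\begin{equation}\label{F2}
\begin{split}
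F''(W,0)[z,z]=\int&a|\nabla\xi+iAW|^2+2a\ip{\nabla W}{iA\xi}+2a^2\ip W\xi^2
-a^2(1-|W|^2)|\xi|^2\\
&+2J\cdot\im(\bar\xi\nabla\xi)+4\ip W\xi J\cdot A-f|\xi|^2 .
\end{split}
\end{equation}
The terms of degree three and four in $F(W+\xi,A)$ are bounded by $C\|z\|^3$ and
$C\|z\|^4$. Their coefficients involve only $a$, $J$ and $W$, so $C$ does not
depend on $\ep$.

\subsection{Gauge fixing and a priori estimates}\label{s22}

For $z=(\xi,A)$ set
\begin{equation}\label{G}
\Gamma z=\dv A+\im(\overline W\xi),\qquad
G(z)=F(W+\xi,A)+\tfrac12\|\Gamma z\|_2^2+\tfrac12\ell(W+\xi)^2 .
\end{equation}
Here $\ell(w)$ is a smooth functional which depends only on $|w|$ and vanishes at
$W$. In this section $\ell=0$.

\begin{lemma}\label{fix}
If $G'(z)=0$ and $\|z\|$ is smaller than a constant independent of $\ep$, then
$\Gamma z=0$.
\end{lemma}

\begin{proof}
Let $w=W+\xi$. We have $\ip Ww=|W|^2+\ip W\xi$ and
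$|\int\ip W\xi\chi^2|\le C\|z\|\|\chi\|_{H^1}^2$. By \eqref{Wcond} and the
Lax--Milgram lemma, there is $\chi\in N$ with $\Delta\chi-\ip Ww\chi=\Gamma z$.
This says that $\Gamma(-i\chi w,\nabla\chi)=\Gamma z$. The derivatives of $F$ and
$\ell$ in this direction vanish, by \eqref{gauge}. Hence
$0=G'(z)[(-i\chi w,\nabla\chi)]=\|\Gamma z\|_2^2$.
\end{proof}

The next lemma is where the subsonic condition enters.

\begin{lemma}\label{coer}
There is $\kappa_1>0$, depending only on $\kappa$, such that for
$\xi=\xi_1+i\xi_2$
\[
F''(1,0)[z,z]+\|\dv A+\xi_2\|_2^2\ \ge\
\big(\kappa_1-\|f\|_\infty-\|g\|_\infty\big)\|z\|^2 .
\]
\end{lemma}

\begin{proof}
Put $B=\nabla\xi_2+A$. Since
$\im(\bar\xi\nabla\xi)=2\xi_1\nabla\xi_2-\nabla(\xi_1\xi_2)$, formula \eqref{F2}
becomes
\[
F''(1,0)[z,z]=\int a|\nabla\xi_1|^2
+\big(2a^2\xi_1^2+4\xi_1J\cdot B+a|B|^2\big)+2g\xi_1\xi_2-f|\xi|^2 .
\]
By \eqref{back}, the bracket is a uniformly positive form in $(\xi_1,B)$.
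Moreover,
\[
\|B\|_2^2+\|\dv A+\xi_2\|_2^2=\|\xi_2\|_{H^1}^2+\|A\|_2^2+\|\dv A\|_2^2 ,
\]
because the two cross terms cancel after an integration by parts.
\end{proof}

We also need the contraction principle in the following form.

\begin{lemma}\label{newton}
Let $G$ be a smooth function on a Hilbert space, and let $M\ge1$. Suppose that
$\|G''(0)z\|\ge\|z\|/M$ for all $z$, that $\|G'''\|\le M$ on the unit ball, and
that $\|G'(0)\|\le1/(8M^3)$. Then $G$ has a unique critical point $z$ with
$\|z\|\le1/(2M^2)$, and
\[
\|z\|\le2M\|G'(0)\|,\qquad|G(z)-G(0)|\le C(M)\|G'(0)\|^2 .
\]
If $G$ depends smoothly on a parameter, so does $z$.
\end{lemma}

\begin{proof}
The operator $G''(0)$ is self-adjoint and bounded below, hence invertible. The
map $z\mapsto z-G''(0)^{-1}G'(z)$ sends the ball of radius $1/(2M^2)$ into its
interior, with Lipschitz constant $1/2$. At its fixed point,
$G(z)-G(0)=\frac12G'(0)[z]+O(M\|z\|^3)$.
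\end{proof}

\begin{lemma}\label{reg}
Suppose that $F'(W+\xi,A)=0$ and $\|z\|\le1$, and let $v=e^{i\theta}(W+\xi)$.
Then $u=u_0v$ is a smooth solution of \eqref{GP}, and $u$ and $v$ are bounded in
$C^2(\overline{D_\ep})$ uniformly in $\ep$. Moreover $\|\xi\|_\infty\to0$ as
$\|z\|\to0$, uniformly in $\ep$.
\end{lemma}

\begin{proof}
The function $u$ is a weak solution of \eqref{GP}, uniformly bounded in $H^1$ on
unit balls. Since $H^1\subset L^6$, it is bounded in $H^2\subset L^\infty$ on
unit balls, and then in every $C^k$. By \eqref{back}, $v$ is bounded in $C^2$.
Hence $\nabla\xi=e^{-i\theta}\nabla v-iA(W+\xi)-\nabla W$ is bounded in $L^4$ on
unit balls. So $\xi$ is uniformly H\"older continuous, and it is small in
$L^\infty$ when it is small in $L^2$.
\end{proof}

\subsection{Approximate solution and boundary layer}

In this subsection, derivatives and integrals are taken in $x$ unless stated
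otherwise. Equation \eqref{flow} is uniformly elliptic by \eqref{sub}. Interior
estimates on balls of radius $|x|/2$ give $|\nabla^j\Phi|\le C(1+|x|)^{1-j}$ for
$j\geq1$. In particular $\Delta\rho\in L^2(D)\cap L^\infty(D)$.

As in \cite{LW}, we correct $\rho$ by a boundary layer. Let
$t=\dist(x,\partial\Omega)$ and $k=\sqrt2\rho$, so that $\inf k>1$. Choose a
smooth function $b_0$, supported in a collar of $\partial\Omega$ where $t$ is
smooth, with $b_0=\partial_\nu\rho/k$ and $\partial_\nu b_0=0$ on
$\partial\Omega$. Put
\[
b=\ep\,b_0e^{-kt/\ep},\qquad u_0=(\rho+b)e^{i\Phi/\ep}.
\]
Then $\partial_\nu u_0=0$, and \eqref{back} holds for small $\ep$. In the collar
we have $|\nabla(kt)|^2=k^2+O(t)$, and $\nabla(kt)\cdot\nabla\Phi=O(t)$ because
$\partial_\nu\Phi=0$. Therefore
\[
\ep^2\Delta b=2\rho^2b+O(\ep^2e^{-t/\ep}),\qquad
\nabla b\cdot\nabla\Phi=O(\ep e^{-t/\ep}).
\]
It follows that
\begin{align*}
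f&=(\rho+b)\big[\ep^2\Delta(\rho+b)-(2\rho b+b^2)(\rho+b)\big]
=O\big(\ep^2|\Delta\rho|+\ep^2e^{-t/\ep}\big),\\
g&=\ep\dv\big((2\rho b+b^2)\nabla\Phi\big)=O\big(\ep^2e^{-t/\ep}\big),
\end{align*}
and that $g$ is supported in the collar and has mean zero. In the variable $y$,
this gives
\[
\|f\|_\infty+\|g\|_\infty\le C\ep^2,\qquad
\|f\|_{L^2(D_\ep)}+\|g\|_{L^2(D_\ep)}\le C\ep^{2-d/2}.
\]
Normalize $\theta$ to have mean zero on the collar. The trace and Poincar\'e
inequalities bound its $L^1$ norm on each level set of $t$ in the collar by
$C\|\nabla_x\theta\|_{L^2(D)}=C\ep^{d/2-1}\|A\|_{L^2(D_\ep)}$. Thus
\[
\Big|\int_{D_\ep}g\theta\,dy\Big|\le C\ep^{2-d}\int_{\rm collar}e^{-t/\ep}|\theta|\,dx
\le C\ep^{2-d/2}\|z\| .
\]
Since $F'(1,0)[z]=-\int_{D_\ep}\big(f\xi_1+g(\theta+\xi_2)\big)dy$, we conclude
that $\|F'(1,0)\|\le C\ep^{2-d/2}\to0$.

\subsection{Proof of Theorem \ref{t1}}

Take $W=1$ and $\ell=0$. By Lemmas \ref{coer} and \ref{newton}, $G$ has a
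critical point with $\|z\|\le C\ep^{2-d/2}$. By Lemma~\ref{fix}, $(1+\xi,A)$ is a
critical point of $F$. By Lemma~\ref{reg}, $u_\ep=u_0v$ is a smooth solution and
$\|\xi\|_\infty\to0$. The function $\nabla_yv$ is uniformly Lipschitz and tends
to zero in $L^2$, so it tends to zero uniformly. The theorem follows with
\[
\rho_\ep=(\rho+b)|1+\xi|,\qquad\Phi_\ep=\Phi+\ep\big(\theta+\arg(1+\xi)\big),
\]
because $\nabla_x\Phi_\ep-\nabla_x\Phi=\im(\nabla_yv/v)$. \qed

\section{Properties of traveling waves}

From now on $d=2$, and $q_0$ and $U$ are as in Theorem~\ref{t2}(i). Put
\[
a_0=1-q_0^2,\qquad J_0=a_0q_0e_2,\qquad V(y)=U(\sqrt{a_0}\,y).
\]
Then $V$ satisfies \eqref{decay} and
\begin{equation}\label{Veq}
a_0\Delta V+2iJ_0\cdot\nabla V+a_0^2(1-|V|^2)V=0 .
\end{equation}
By elliptic regularity, all derivatives of $V$ are bounded and
$\nabla V\in H^1$. If $|V|\equiv1$, then the phase of $V$ is harmonic, hence
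constant, which is excluded. Since $|V|\to1$ at infinity, it follows that
$\partial_2|V|^2\not\equiv0$. We fix a real $\zeta\in C_c^\infty(\R^2_+)$ with
\begin{equation}\label{zeta}
\int\zeta\,\partial_2|V|^2=1,\qquad\text{and we set}\qquad
\lambda(\xi)=2\int\zeta\ip V\xi .
\end{equation}

\subsection{Energy of the wave in a uniform flow}

The energy of the fixed profile $V$ in a uniform flow of speed $q$ is
\[
h(q)=(1-q^2)E_1+(1-q^2)^2E_2+q(1-q^2)E_3,
\]
where
\[
E_1=\frac12\int_{\R^2_+}|\nabla V|^2,\quad
E_2=\frac14\int_{\R^2_+}(1-|V|^2)^2,\quad
E_3=\int_{\R^2_+}\im\big((\overline V-1)\partial_2V\big).
\]
Take the scalar product of \eqref{Veq} with $y\cdot\nabla V$ and integrate over
$B_R$. The boundary terms are $O(1/R)$ by \eqref{decay}, and we obtain the
Pohozaev identity $2a_0E_2+q_0E_3=0$. Hence
\begin{equation}\label{hprime}
h'(q_0)=-2q_0E_1-4q_0a_0E_2+(1-3q_0^2)E_3=-2q_0E_1-\frac{2a_0^2}{q_0}E_2<0 .
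\end{equation}

\subsection{The phase at infinity}

The norm of $Z$ does not control $\theta$ in $L^\infty$. The following lemma
recovers this control for solutions, both of the linearized equation and of the
nonlinear one. Let $\cD$ be $\R^2_+$ or $D_\ep$, with the origin moved to a point
of $\partial\cD$. Let $a$ and $J$ obey the bounds given by \eqref{back}.

\begin{lemma}\label{phase}
There is $\mu>0$, depending only on $\kappa$, with the following property. Let
$R_0\ge1$ be fixed and let $\ep$ be small. Suppose that real functions
$\alpha,\beta$ solve
\begin{equation}\label{sys}
\dv(p_1\nabla\alpha)=m\alpha+2j_1\cdot\nabla\beta,\qquad
\dv(p_2\nabla\beta+2\alpha j_2)=0
\end{equation}
in $\cD\cap\{|y|>R_0\}$, with zero normal fluxes on $\partial\cD$, where
$|p_i-a|$, $|j_i-J|$ and $|m-2a^2|$ are at most $\mu$. Put
$\mathcal H=\alpha^2+|\nabla\alpha|^2+|\nabla\beta|^2$, and suppose that
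$\int\mathcal H\le C_0$ and $|\nabla\beta|\le C_0$ in this region. Then there is
a constant $\beta_\infty$ such that
\[
|\beta(y)-\beta_\infty|\le C|y|^{-\sigma}\qquad\text{for }|y|>R_0 .
\]
Here $C$ and $\sigma\in(0,1)$ depend only on $\Omega$, $\kappa$, $R_0$ and $C_0$.
\end{lemma}

\begin{proof}
Fix $0<r_0<r_1$ such that $\partial\Omega$ is almost flat in balls of radius
$r_0$, and $r_1>2\operatorname{diam}\Omega$. Let $R_0<R_1<\cdots$ be the numbers
$2^jR_0$, leaving out those in $(r_0/\ep,r_1/\ep)$ if $\cD=D_\ep$. Then
$2\le R_{k+1}/R_k\le L:=4r_1/r_0$. Put $T_k=\cD\cap\{R_k<|y|<R_{k+1}\}$. The sets
$T_k/R_k$ are almost half-annuli, or annuli, or (for one $k$) members of a
compact family of connected Lipschitz domains surrounding the obstacle. So the
Poincar\'e and Morrey inequalities hold on them with uniform constants.

Let $\psi$ be a radial cutoff with $\psi=0$ for $|y|\le R_k$, $\psi=1$ for
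$|y|\ge R_{k+1}$, and $|\nabla\psi|\le1/R_k$. Let $\beta_k$ be the mean of
$\beta$ on $T_k$. We test \eqref{sys} with $\psi\alpha$ and
$\psi(\beta-\beta_k)$. The second function is admissible: in dimension two, an
$L^2$ gradient is an $L^2$ limit of gradients of functions with bounded support
(truncate, then use a logarithmic cutoff). Adding the results and using
Poincar\'e's inequality on $T_k$, we get
\[
\int\psi\Big(p_1|\nabla\alpha|^2+m\alpha^2+2\alpha(j_1+j_2)\cdot\nabla\beta
+p_2|\nabla\beta|^2\Big)\le C\int_{T_k}\mathcal H .
\]
For small $\mu$ the bracket is at least $\mathcal H/C$, as in Lemma~\ref{coer}.
So the tails $\mathcal H_k=\int_{|y|>R_k}\mathcal H$ satisfy
$\mathcal H_{k+1}\le C(\mathcal H_k-\mathcal H_{k+1})$. Hence
$\mathcal H_k\le C_0\vartheta^k$ for some $\vartheta<1$. For $p>2$, Morrey's
inequality and the bound on $\nabla\beta$ give
\[
\osc_{T_k}\beta\le CR_k^{1-2/p}\|\nabla\beta\|_{L^p(T_k)}
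\le C\big(L^{p-2}\vartheta\big)^{k/p}.
\]
Choose $p$ so close to $2$ that $L^{p-2}\vartheta<1$, and sum over $k$.
\end{proof}

\subsection{The kernel}

If $f=g=0$, an integration by parts in \eqref{F} gives
\begin{equation}\label{F1}
F'(W,0)[z]=\int a\ip{\nabla W}{\nabla\xi+iAW}
-\ip{a^2(1-|W|^2)W+2iJ\cdot\nabla W}{\xi}+(|W|^2-1)J\cdot A .
\end{equation}
For $z\in Z(\R^2_+)$, let $\Lambda_q[z]$ be the right side of \eqref{F1} on
$\R^2_+$, with $W=V$, $a=1-q^2$ and $J=aqe_2$. All its coefficients are in $L^2$,
by \eqref{decay}. We claim that
\begin{equation}\label{Lambda}
\Lambda_{q_0}=0,\qquad\text{and hence}\qquad\|\Lambda_q\|\le C|q-q_0| .
\end{equation}
The terms in $\xi$ vanish by \eqref{Veq}. The coefficient of $A$ is the field
\begin{equation}\label{current}
j-J_0,\qquad\text{where}\quad j=a_0\im(\overline V\nabla V)+|V|^2J_0 .
\end{equation}
This field is in $L^2$, is divergence free by \eqref{Veq}, and is tangent to
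$\partial\R^2_+$. So it is orthogonal to all $L^2$ gradients, which proves the
claim.

Let $Q$ be the symmetric bilinear form on $Z(\R^2_+)$ given by \eqref{F2} with
$W=V$, $a=a_0$, $J=J_0$ and $f=0$. The derivative of the right side of \eqref{F1}
with respect to $W$, in a direction $\xi'\in H^1$, is $Q[z,(\xi',0)]$. Since
\eqref{Lambda} holds for all translates of $V$ in $y_2$, we get
\begin{equation}\label{transl}
Q[z,(\partial_2V,0)]=0\qquad\text{for all }z\in Z(\R^2_+).
\end{equation}

\begin{lemma}\label{kernel}
Suppose that $z\in Z(\R^2_+)$ satisfies $\dv A+\im(\overline V\xi)=0$ and
\[
Q[z,(\xi',0)]+\lambda(\xi)\lambda(\xi')=0\qquad\text{for all }\xi'\in H^1(\R^2_+).
\]
Then $z=0$.
\end{lemma}

\begin{proof}
Taking $\xi'=\partial_2V$ and using \eqref{transl} and \eqref{zeta}, we find
$\lambda(\xi)=0$. Put $\phi=\xi+i\theta V$. For smooth $\xi'$ with bounded
support,
\begin{multline*}
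\int a_0\ip{\nabla\phi}{\nabla\xi'}
-\ip{2iJ_0\cdot\nabla\phi+a_0^2(1-|V|^2)\phi-2a_0^2\ip V\phi V}{\xi'}\\
=Q[z,(\xi',0)]+\Lambda_{q_0}[(-i\theta\xi',0)]=0 .
\end{multline*}
So $\phi$ solves \eqref{lin}, up to the dilation that relates $V$ to $U$.

For large $|y|$ write $\phi=V(\alpha+i\beta)$. Since
$\alpha+i\beta=\xi/V+i\theta$, we have $\alpha\in H^1$ and $\nabla\beta\in L^2$
there. The equation for $\phi$ becomes \eqref{sys}, with
\[
p_1=p_2=a_0|V|^2,\qquad m=2a_0^2|V|^4,\qquad j_1=j_2=j ,
\]
where $j$ is given by \eqref{current}. These coefficients tend to $a_0$, $2a_0^2$
and $J_0$ at infinity. Local elliptic estimates, applied to $\alpha$ and to
$\beta$ minus its local mean, show that $\alpha$ and $\nabla\beta$ are bounded.
By Lemma~\ref{phase}, $\beta-\beta_\infty=O(|y|^{-\sigma})$. Together with
\eqref{decay}, this shows that the solution $\phi-i\beta_\infty V$ is bounded and
satisfies \eqref{fin}.

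By nondegeneracy, $\phi=\gamma_0\,iV+\gamma_1\partial_2V$ with real
$\gamma_0,\gamma_1$. Now $\gamma_1=\lambda(\phi)=\lambda(\xi)=0$. Hence
$z=(-i\chi V,\nabla\chi)$ with $\chi=\theta-\gamma_0$, and $\chi\in H^2$ because
$z\in Z$. The first hypothesis reads $\Delta\chi=|V|^2\chi$, and
$\partial_\nu\chi=0$. Thus $\chi=0$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We now take $u_0=u_\ep$. Then $f=g=0$, $a=\rho_\ep^2$ and
$J=\rho_\ep^2\nabla\Phi_\ep$. Condition \eqref{back} holds by Theorem~\ref{t1}
and Lemma~\ref{reg}.

\subsection{Approximate solutions and error estimates}

The curve $\partial\Omega$ contains a zero of $\nabla\Phi$, so $\Sigma$ is a
point or a proper closed arc. Parametrize a closed arc around $\Sigma$ by arc
length $s\in I_0$, in the direction of the flow. Thus
\[
\nabla\Phi(x(s))=q(s)\,x'(s),\qquad q>0,
\]
and we may assume that $q-q_0$ does not change sign on $I_0$. To each $s$ we
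attach the coordinates
\begin{equation}\label{frame}
y=\ep^{-1}\big((x-x(s))\cdot\nu(x(s)),\ (x-x(s))\cdot x'(s)\big).
\end{equation}
They differ from $x/\ep$ by an isometry. So neither $Z(D_\ep)$ nor $F$ depends on
$s$.

Fix $\omega\in C_c^\infty(\R^2;[0,1])$ with $\omega=1$ near the origin. In the
coordinates \eqref{frame}, define
\[
W_s=1+\omega(\ep y)\big(V(y)-1\big),\qquad
\ell_s(w)=\int\zeta(y)\big(|w|^2-|V(y)|^2\big)\,dy .
\]
Since $|W_s|^2-1=\omega(|V|^2-1)-\omega(1-\omega)|V-1|^2$, the function $W_s$
satisfies \eqref{decay} uniformly in $\ep$ and $s$. In particular
$|W_s|\ge1/2$ outside a fixed ball, and \eqref{Wcond} follows from Poincar\'e's
inequality. Also $\|W_s-V\|_\infty\le C\ep$. For small $\ep$, the support of
$\zeta$ lies in the fluid and $W_s=V$ on it. Hence $\ell_s(W_s)=0$ and
$\ell_s'(W_s)=\lambda$. Let $\Gamma_s$ and $G_s$ be given by \eqref{G} with
$W=W_s$ and $\ell=\ell_s$. They depend smoothly on $s$, and $G_s'''$ is uniformly
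bounded on the unit ball.

We shall use two elementary facts about sequences $\ep_n\to0$ and $s_n\to s$,
viewed in the coordinates attached to $s_n$.
\begin{itemize}
\item[(a)] The domains converge locally to $\R^2_+$. By Theorem~\ref{t1}, the
coefficients $a$ and $J$ converge boundedly and pointwise to $1-q(s)^2$ and
$(1-q(s)^2)q(s)e_2$. On any given ball, $W_{s_n}=V$ for large $n$.
\item[(b)] If $\|z^n\|\le1$, there are a subsequence and $z\in Z(\R^2_+)$ with
$\|z\|\le1$ such that, after extension by zero, $z^n$ and $\nabla z^n$ converge
weakly in $L^2(\R^2)$ to $z$ and $\nabla z$, and $z^n\to z$ in
$L^2_{\rm loc}(\R^2)$.
\end{itemize}
In (b), the strong convergence follows from Rellich's theorem on compact subsets
of $\R^2_+$ and the uniform $L^4$ bound. The condition $A\cdot\nu=0$ passes to
the limit in its weak form, $\int(A\cdot\nabla\chi+\chi\dv A)=0$ for all
$\chi\in C_c^\infty(\R^2)$.

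\begin{lemma}\label{error}
As $\ep\to0$, uniformly for $s\in I_0$,
\[
G_s(0)=h(q(s))+o(1),\qquad\|G_s'(0)\|\le C|q(s)-q_0|+o(1).
\]
\end{lemma}

\begin{proof}
We have $G_s(0)=F(W_s,0)$ and $G_s'(0)=F'(W_s,0)$. It suffices to argue along
sequences as in (a). The integrand of $F(W_s,0)$ is $O((1+|y|)^{-3})$, so the
first claim follows by dominated convergence. The coefficients of $\xi$,
$\nabla\xi$ and $A$ in \eqref{F1} are $O((1+|y|)^{-2})$. Extended by zero, they
therefore converge strongly in $L^2$. For $z^n$ as in (b) we get
$F'(W_{s_n},0)[z^n]\to\Lambda_{q(s)}[z]$, and \eqref{Lambda} gives the second
claim.
\end{proof}

\subsection{The linear problem}

\begin{lemma}\label{inv}
There are $M,\eta_0,\ep_0>0$ such that $\|G_s''(0)z\|\ge\|z\|/M$ for all $z\in Z$,
whenever $\ep<\ep_0$ and $|q(s)-q_0|\le\eta_0$.
\end{lemma}

\begin{proof}
Otherwise there are $\ep_n\to0$, $s_n\to s$ with $q(s)=q_0$, and
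$z^n=(\xi^n,A^n)$ such that $\|z^n\|=1$ and $\|G_{s_n}''(0)z^n\|\to0$. Let $z$ be
a limit as in (b). We drop the index $s_n$, and note that
\begin{equation}\label{G2}
G''(0)[z^n,z']=F''(W,0)[z^n,z']+\int(\Gamma z^n)(\Gamma z')+\lambda(\xi^n)\lambda(\xi').
\end{equation}

First we show that $\Gamma z^n\to0$ in $L^2$. By \eqref{Wcond}, there is
$\chi\in N$ with $\Delta\chi-|W|^2\chi=\Gamma z^n$ and $\|\chi\|_{H^2}\le C$.
Take $z'=(-i\chi W,\nabla\chi)$ in \eqref{G2}. Then $\|z'\|\le C$,
$\Gamma z'=\Gamma z^n$ and $\lambda(\xi')=0$. Differentiating \eqref{gauge} in
the direction $z^n$ gives
\[
F''(W,0)[z^n,z']=F'(W,0)[(i\chi\xi^n,0)],
\]
which tends to zero by Lemma~\ref{error}. So $\|\Gamma z^n\|_2^2\to0$.

Next take $z'=(\xi',0)$ in \eqref{G2}, with $\xi'\in C_c^\infty(\R^2)$, and pass
to the limit using (a) and (b). We find that $z$ satisfies the hypotheses of
Lemma~\ref{kernel}. Hence $z=0$, and $z^n\to0$ in $L^2_{\rm loc}$.

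Finally take $z'=z^n$. In \eqref{F2} and in $\|\Gamma z^n\|_2^2$, every term that
involves $W$ contains an undifferentiated factor $\xi^n$ or $A^n$. Since
$|W-1|+|\nabla W|\le C/(1+|y|)$, replacing $W$ by $1$ in these expressions costs
at most $C\|(1+|y|)^{-1}z^n\|_2$, which tends to zero. Lemma~\ref{coer} now gives
$G''(0)[z^n,z^n]\ge\kappa_1-o(1)$, a contradiction.
\end{proof}

\subsection{Step 1: the penalized problem}

Let $\eta>0$ be small, independent of $\ep$. Choose a closed interval
$I\subset I_0$, containing the parameters of $\Sigma$, such that
$|q-q_0|\le\eta$ on $I$ and $q\ne q_0$ at both endpoints. Since $\Sigma$ is a
component of a level set, $I$ can be taken as close to $\Sigma$ as we wish.

By Lemmas \ref{error}, \ref{inv} and \ref{newton}, for small $\ep$ and all
$s\in I$ the functional $G_s$ has a critical point $z_s=(\xi_s,A_s)$, smooth in
$s$. Put $w_s=W_s+\xi_s$ and $\mathcal E(s)=G_s(z_s)$. The same lemmas give,
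uniformly on $I$,
\begin{gather}
\|z_s\|\le C|q(s)-q_0|+o(1),\label{zs}\\
\mathcal E(s)=h(q_0)+h'(q_0)(q(s)-q_0)+O\big(|q(s)-q_0|^2\big)+o(1).\label{Es}
\end{gather}
The constants do not depend on $\eta$. By Lemma~\ref{fix}, $\Gamma_sz_s=0$.

\subsection{Step 2: choice of the position}

Take the sign $+$ if $q\le q_0$ on $I$, and the sign $-$ if $q\ge q_0$ on $I$.
For small $\eta$, \eqref{Es} and \eqref{hprime} give
\[
\pm\big(\mathcal E(s)-h(q_0)\big)\ge\tfrac12|h'(q_0)|\,|q(s)-q_0|-o(1),
\]
and the left side is $o(1)$ on $\Sigma$. Hence a minimum point $s_\ep$ of
$\pm\mathcal E$ on $I$ satisfies $q(s_\ep)\to q_0$. In particular it is an
interior point for small $\ep$, and $\mathcal E'(s_\ep)=0$.

Regard $G_s$ as a function of $(w,A)$. As $(w_s,A_s)$ is a critical point,
$\mathcal E'(s)$ is the partial derivative in $s$ at fixed $(w,A)$. The term $F$
does not depend on $s$, and $\Gamma_sz_s=0$. Therefore
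\[
\mathcal E'(s)=\ell_s(w_s)\,(\partial_s\ell_s)(w_s).
\]
By \eqref{frame}, at fixed $x$ we have $\ep\,\partial_sy=-e_2+O(\ep|y|)$. With
\eqref{zeta}, this yields
\[
\ep\,(\partial_s\ell_s)(w_s)=\int\big(-\partial_2\zeta+O(\ep)\big)|w_s|^2
=1+O(\ep+\|z_s\|),
\]
where the integral is over the support of $\zeta$. This is not zero at $s=s_\ep$,
by \eqref{zs}. So $\ell_s(w_s)=0$ at $s=s_\ep$. Both squares in $G_s$ now vanish,
and $(w,A):=(w_{s_\ep},A_{s_\ep})$ is a critical point of $F$. By
Lemma~\ref{reg}, $u=u_\ep v$, with $v=e^{i\theta}w$, is a smooth solution of
\eqref{GP}.

\subsection{Step 3: uniform convergence}

We use the coordinates attached to $s_\ep$. By \eqref{zs}, $\|z_{s_\ep}\|\to0$.
So Lemma~\ref{reg} gives $\|w-V\|_\infty\to0$. It remains to show that
$\|\theta\|_\infty\to0$ for a suitable choice of the additive constant.

Let $R_0$ be large. The function $\nabla v$ is uniformly Lipschitz, and its $L^2$
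norm on $\{|y|>R_0-1\}$ is at most $C/R_0+o(1)$. Thus $|w-1|$ and $|\nabla v|$
are as small as we wish on $\{|y|>R_0\}$, if $R_0$ is large and then $\ep$ is
small. In this region write
\[
v=re^{i\beta},\qquad r=|w|=1+\alpha,\qquad\beta=\theta+\arg w .
\]
Equation \eqref{veq} becomes \eqref{sys}, with
\[
p_1=a,\quad p_2=ar^2,\quad m=a^2r(1+r),\quad
j_1=r\Big(J+\frac a2\nabla\beta\Big),\quad j_2=\frac{1+r}2J .
\]
The integral of $\mathcal H$ is uniformly bounded, by \eqref{decay} and
\eqref{zs}. So Lemma~\ref{phase} applies for a fixed large $R_0$. Choose the
constant in $\theta$ so that $\beta_\infty=0$. Then
\[
|\theta|\le|\beta|+|\arg w|\le C|y|^{-\sigma}+o(1)\qquad\text{for }|y|>R_0 .
\]
For each fixed $R>R_0$, the oscillation of $\theta$ on $\{|y|<2R\}$ is at most
$C(R)\|A\|_4\to0$. Hence $\limsup_{\ep\to0}\|\theta\|_\infty\le CR^{-\sigma}$ for
every $R$, and $\|v-V\|_\infty\to0$.

This is \eqref{form}, with $x_\ep=x(s_\ep)$. Letting $I$ shrink to $\Sigma$
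slowly enough as $\ep\to0$, we obtain $\dist(x_\ep,\Sigma)\to0$. Part (i) is
proved.

\subsection{The two solutions}

Suppose that $\partial_\tau\Phi\equiv0$ on $\partial\Omega$. Then $\Phi$ is
constant on $\partial\Omega$ and $\partial_\nu\Phi=0$. Unique continuation for
$\dv(\rho^2\nabla\Phi)=0$ makes $\Phi$ constant, which is impossible for
$\delta\ne0$. Since $\partial_\tau\Phi$ has mean zero, it therefore takes both
signs. So $q_\pm>0$, and $\max(q_+,q_-)=\max_{\partial\Omega}|\nabla\Phi|$.

Let $\Sigma_\pm$ be a component of $\{\pm\partial_\tau\Phi=q_\pm\}$. These are
disjoint extremal sets, and (i) gives a solution for each of them. For such a
solution, $|u|/|u_\ep|$ tends to $1$ uniformly away from its own set. It stays
away from $1$ at some point within distance $O(\ep)$ of $x_\ep$, because
$|U|\not\equiv1$. So the two solutions have different moduli. This proves (ii).
\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
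By \cite[Theorem 1.1]{CP1}, for every small $c>0$ equation \eqref{TW} has a
finite energy solution $U$, even in $y_1$ by construction. It is uniformly close
to the product of two vortices of degrees $\pm1$ centered at
$\pm(1+o(1))c^{-1}e_1$. By \cite{CP2}, the solutions of the linearized equation
on $\R^2$ for which the integral in \eqref{fin}, taken over $\R^2$, is finite are
the real linear combinations of $\partial_1U$ and $\partial_2U$. We apply this to
the even extension of a solution of \eqref{lin}--\eqref{fin}. Since $\partial_1U$
is odd in $y_1$, we see that $U$ is nondegenerate. So Theorem~\ref{t2}(ii)
applies. Finally, $U$ has degree one on the boundary of a disc in $\R^2_+$. By
\eqref{form}, $u/u_\ep$ has nonzero degree on the corresponding circle, and so
$u$ vanishes inside it.
\end{proof}

\end{document}
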